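# Two-Sided A Posteriori Error Estimation and a Rate-Optimal Adaptive Algorithm for Atomistic/Continuum Coupling in 2D and 3D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive atomistic/continuum methods need error estimators that are both sharp and cheap. For point defects with finite-range many-body interactions in two and three dimensions, we construct an estimator on the computational mesh that bounds the error from above and below with no remainder term. We also construct a guaranteed stability constant, for which the a posteriori existence test succeeds near every strongly stable equilibrium. We then prove that an algorithm which adapts the mesh, the atomistic region and the domain together converges linearly and at the best rate attainable by P1 approximation.

## 1. Introduction

A crystal defect distorts the lattice strongly near its core and only mildly further out. Atomistic/continuum (a/c) methods exploit this by resolving the atoms near the core and using Cauchy–Born finite elements elsewhere; see the review [9]. For point defects, stable ghost-force-free schemes such as the geometric reconstruction method GRAC [14] reach the error $N^{-1/2-1/d}$ with $N$ degrees of freedom, provided the discretization is designed a priori [7].

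Residual-based a posteriori analysis began in one dimension; see [13] and the references there. The first result in two dimensions is due to Wang, Liao, Lin and Zhang [19]. For nearest-neighbour GRAC they give a residual bound $\eta$ and a stability bound $\gamma$. If $\gamma>0$ and $2M\eta<\gamma^2$, where $M$ is the Lipschitz constant of the Hessian, then an atomistic equilibrium exists within distance $2\eta/\gamma$ of the a/c solution. The estimate is one-sided. The test may also fail at a stable defect: in their loaded di-vacancy example $\gamma=-0.258$, although the smallest eigenvalue is $8.946$. Optimal adaptive rates are observed numerically.

The upper bound was extended to finite-range interactions in [8] and made cheaper in [24]. An upper bound that does not depend on the coupling scheme is given in [20]. Efficiency was proved in one dimension in [21]. The closest two-sided results, [22] and its QM/MM predecessor [23], represent the residual by a Poisson problem and contain remainder terms. In [22] the Poisson problem of the theorem is posed on the full atomistic triangulation, the bounds differ by a truncation indicator, and a stable atomistic solution is assumed to exist. We know of no proof of convergence rates for an adaptive a/c algorithm.

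We strengthen the theorem of [19] in three ways, for $d=2,3$ and any finite interaction range.

1. The error is *equivalent* to an estimator that needs $O(N)$ potential evaluations and one Poisson solve on the computational mesh. This holds for any P1 approximation, however it was computed (Theorem 3.4(i)).
2. The existence test is *complete*. Every sufficiently accurate approximation of a strongly stable equilibrium passes it, using an eigenvalue problem of fixed size (Theorem 3.4(ii)).
3. For consistent and stable couplings, an adaptive loop converges linearly and with optimal rate (Theorem 4.3). We verify the hypotheses for stabilized GRAC, and for a stabilized stress-based coupling in both dimensions.

Several ingredients are borrowed. The Poisson representation comes from [22, 23]. That the coarsening residual dominates the modeling residual on large elements was observed in [24]; we combine this with bubble functions [18]. The stability bound is a form of the Birman–Schwinger principle. The optimality proof follows the scheme of [1, 2, 3, 6, 16], which was carried over to unbounded domains in [4]. That scheme relies on quasi-orthogonality, which is not at hand when the operator is nonlinear, possibly nonsymmetric, and different at each step. We replace it with a pigeonhole argument for Zarantonello's iteration, in the spirit of the metastability arguments of [17].

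In § 2 we describe the models. The a posteriori theory is in § 3 and the adaptive algorithm in § 4. In § 5 we state the limits of the results. Vacancies and the lemmas on meshes are treated in the appendices.

## 2. Formulation

### 2.1. Atomistic model

Let $d\in\{2,3\}$. After a linear change of reference coordinates, the lattice is $\Lambda=\mathbb Z^d$. With $x_0:=0$, the hyperplanes $x_i-x_j\in\mathbb Z$ cut $\mathbb R^d$ into the *micro-simplices* of the Freudenthal triangulation $\mathcal T_{\rm a}$. For $d=2$ this is an affine image of the triangular lattice.

Distances, diameters and the closed balls $B(x,t)$ and $B_t=B(0,t)$ refer to the norm $\max_{0\le i<j\le d}|x_i-x_j|$. Thus micro-simplices have diameter 1, and $B_n$ is a union of micro-simplices for $n\in\mathbb N$.

We identify a displacement $u:\Lambda\to\mathbb R^m$ with its P1 interpolant $I_{\rm a}u$ on $\mathcal T_{\rm a}$, and let $\mathscr U=\{u:\nabla u\in L^2\}$ modulo constants. Compactly supported displacements are dense in $\mathscr U$ [7]. For an interaction range $\mathcal R\subset\Lambda\cap B_{r_{\rm cut}}$ containing the nearest neighbours, set
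$$Du(\ell)=(D_\rho u(\ell))_{\rho\in\mathcal R}=(u(\ell+\rho)-u(\ell))_{\rho\in\mathcal R},\qquad \mathscr E(u)=\sum_{\ell\in\Lambda}V_\ell(Du(\ell)),\qquad r=2r_{\rm cut}+2 .$$
The $V_\ell$ are $C^3$ with bounded second and third derivatives. They equal a fixed $V$ outside a finite *core*, which contains the origin. This covers impurities and vacancies (Appendix A).

The applied strain is absorbed into the potentials. Subtracting constants and a null Lagrangian, we arrange that $V_\ell(0)=0$ and $\partial V(0)=0$. We assume lattice stability,
$$\|v\|^2:=\sum_\ell\partial^2V(0)[Dv(\ell),Dv(\ell)]\ge c_0\|\nabla v\|_{L^2}^2,\qquad c_0>0,\tag{2.1}$$
and use $\|\cdot\|$, which is equivalent to $\|\nabla\cdot\|_{L^2}$, as the Hilbert norm of $\mathscr U$. Its dual norm is $\|\cdot\|_*$. Let $L$ be a bound for $\delta^2\mathscr E$ and $M$ its Lipschitz constant, and put
$$\gamma^{\rm a}(u)=\inf_{\|v\|=1}\langle\delta^2\mathscr E(u)v,v\rangle .$$

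An *equilibrium* $\bar u$ satisfies $\delta\mathscr E(\bar u)=0$. It is *strongly stable* if $\gamma^{\rm a}(\bar u)>0$. Condition (2.1) is no restriction: it follows from coercivity of the Hessian at any point, by translating test functions to infinity. For smooth point-symmetric $V$, [7, Theorem 2.3] shows that every equilibrium satisfies
$$|D^j\bar u(\ell)|\le C(1+|\ell|)^{1-d-j},\qquad j=1,2.\tag{2.2}$$
We use this only for Theorem 4.3(iii).

### 2.2. Continuum model

The Cauchy–Born density is $W(\mathsf F)=V((\mathsf F\rho)_{\rho\in\mathcal R})$. Testing (2.1) with slowly varying functions gives the Legendre–Hadamard condition for $\partial^2W(0)$. Hence there is $\delta_0>0$ such that
$$\partial^2W(\mathsf F)[a\otimes\nu,a\otimes\nu]\ge\tfrac12c_0|a|^2|\nu|^2\qquad\text{for }|\mathsf F|\le\delta_0.\tag{2.3}$$

### 2.3. Coarse-grained displacements

**Assumption 2.1.** $\mathcal T_h$ is a conforming, shape-regular simplicial mesh, with nodes in $\Lambda$, of a convex polytope $\Omega$ with $B_{R_\Omega}\subset\Omega\subset B_{c_1R_\Omega}$. The core lies in $\Omega$ at distance more than $2r$ from $\partial\Omega$, and elements meeting it have diameter 1. The function $u_h$ is continuous and piecewise affine on $\mathcal T_h$. It vanishes outside $\Omega$ and within distance $2r$ of $\partial\Omega$.

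A solution computed with Dirichlet conditions is put in this form by appending a collar of elements on which it is zero. We write $u=I_{\rm a}u_h$, and $h_T$, $h_f$ for the diameters of an element $T$ and an interior face $f$. In §§ 2–3, constants depend only on the potentials, the shape regularity, $c_1$ and the threshold $H$ of § 3.1.

We use some standard consequences of shape regularity. Elements not touching $T$ are at distance $\gtrsim h_T$ from it, and elements at bounded distance have comparable diameters. Next,
$$|\nabla u_h(x)|\lesssim\|\nabla u\|_{L^\infty(B(x,C))},\qquad h_T^d\,\big|\nabla u_h|_T\big|^2\lesssim\|\nabla u\|^2_{L^2(T)}\quad\text{if }h_T\ge C.\tag{2.4}$$
For large $T$ this holds because $u=u_h$ on the micro-simplices contained in $T$. For small $T$, integrate $\nabla u$ along the edges. Finally, the trace inequality on homothetic copies of $T$ gives
$$\|z\|^2_{L^2(\{x\in T:\ {\rm dist}(x,\partial T)\le2r+2\})}\lesssim h_T^{-1}\|z\|^2_{L^2(T)}+h_T\|\nabla z\|_{L^2(T)}^2.\tag{2.5}$$

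### 2.4. Stress formulation

We use the localization formula of [12], with the dual basis function of [25] as kernel. Let $\chi$ be the hat function of the origin. Put $\zeta=(d+2)\chi-1$ on $B_1$ and $\zeta=0$ elsewhere. Then $\sum_\ell\zeta(\cdot-\ell)=1$ a.e., and $\int\zeta\,\chi(\cdot-\ell)=\delta_{0\ell}$. Define
$$Qw(\ell)=\int\zeta(x-\ell)w(x)\,dx,\qquad \sigma^{\rm a}(u;x)=\sum_{\ell,\rho}\partial_\rho V_\ell(Du(\ell))\otimes\rho\int_0^1\zeta(x-\ell-t\rho)\,dt .$$
Let $\varphi(u;\ell)=\partial\mathscr E(u)/\partial u(\ell)$ be the residual force.

**Lemma 2.2.** *$Q$ is the identity on $\mathscr U$. If $\nabla w\in L^2(\mathbb R^d)$, then*
$$\|Qw\|\lesssim\|\nabla w\|_{L^2},\qquad\langle\delta\mathscr E(u),Qw\rangle=\int\sigma^{\rm a}(u):\nabla w.\tag{2.6}$$
*If $u=I_{\rm a}u_h$ with $u_h$ Lipschitz, and $B(x,r)$ misses the core, then for every matrix $\mathsf F$*
$$|\sigma^{\rm a}(u;x)-\partial W(\mathsf F)|\lesssim\|\nabla u_h-\mathsf F\|_{L^\infty(B(x,r))},\tag{2.7}$$
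*and for $x\in\Lambda$ the same bound holds for $|\varphi(u;x)|$. For all $u,v\in\mathscr U$,*
$$|\sigma^{\rm a}(u;x)-\sigma^{\rm a}(v;x)|\lesssim\|\nabla(u-v)\|_{L^2(B(x,r))}.\tag{2.8}$$

*Proof.* The first claim is the biorthogonality. Both parts of (2.6) follow from
$$D_\rho Qw(\ell)=\int\!\!\int_0^1\zeta(x-\ell-t\rho)\,dt\;\nabla w(x)\rho\,dx.$$
The stress and the force at $x$ are Lipschitz functions of the bond differences inside $B(x,r-1)$, which gives (2.8). For $u=\mathsf Fx$ in the homogeneous crystal they equal $\partial W(\mathsf F)$ a.e. and $0$, respectively. This gives (2.7). ∎

### 2.5. Consistent a/c couplings

These schemes are needed only in § 4. A coupling assigns to each *atomistic region* $\mathcal A\subset\mathcal T_{\rm a}$ an operator $\mathscr F_{\mathcal A}:\mathscr U\to\mathscr U^*$, with $\mathscr F_{\mathcal T_{\rm a}}=\delta\mathscr E$.

**GRAC [14].** Let $d=2$, and let $\mathcal R=\{a_1,\dots,a_6\}$ be the nearest neighbours in cyclic order. Assume the point symmetry $V((-g_{j+3})_j)=V(g)$. Let $\Lambda^{\rm a}$ be the set of vertices of $\mathcal A$, $\Lambda^{\rm i}$ the other sites adjacent to these, and $\Lambda^{\rm c}$ the rest. For a bond $b=\{\ell,\ell+a_j\}$ put
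$$\Delta_bv=v(\ell+a_{j-1})+v(\ell+a_{j+1})-v(\ell)-v(\ell+a_j),\qquad\tilde D_jv(\ell)=D_{a_j}v(\ell)+c_b\Delta_bv .$$
Here $c_b=1/3$ if $b$ meets $\Lambda^{\rm c}$, and $c_b=0$ otherwise. Note that $\Delta_b$ does not depend on the orientation of $b$. Then $\mathscr F_{\mathcal A}$ is the first variation of
$$\sum_{\ell\in\Lambda^{\rm a}\cup\Lambda^{\rm i}}V_\ell(\tilde Dv(\ell))+\sum_{\ell\in\Lambda^{\rm c}}\frac16\sum_{t\in\mathcal T_{\rm a},\,t\ni\ell}W(\nabla v|_t).\tag{2.9}$$

**Stress-based coupling** (after [10]). For any $d$ and $\mathcal R$,
$$\langle\mathscr F_{\mathcal A}(v),w\rangle=\sum_{t\in\mathcal A}\int_t\sigma^{\rm a}(v):\nabla w+\sum_{t\notin\mathcal A}\int_t\partial W(\nabla v):\nabla w.\tag{2.10}$$

**Stabilization.** For $t\in\mathcal T_{\rm a}$, let $t^+$ be the union of the micro-simplices meeting $t+B_r$. Let $g_t(v)^2$ be the sum of the squared jumps of $\nabla v$ over the micro-faces meeting $t+B_r$. Thus $g_t(v)$ is comparable to the oscillation of $\nabla v$ on $t^+$. Put
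$$g_{\mathcal A}(v)^2=\sum_{t\notin\mathcal A}g_t(v)^2 .$$
The *$\kappa$-stabilized* coupling adds the first variation of $\frac\kappa2g_{\mathcal A}(v)^2$ to $\mathscr F_{\mathcal A}$. Such a penalty was introduced, at the interface only, in [11], where GRAC-type methods are shown not to be stable for all potentials.

## 3. Error Analysis

Throughout this section $(\mathcal T_h,u_h)$ satisfies Assumption 2.1. No equation is imposed on $u_h$.

### 3.1. Residual estimate

#### 3.1.1. The estimator

Let $H_*\ge2$ be the constant of Lemma 3.1 below. Fix $H\ge H_*$ such that
$$|\nabla u_h|\le\delta_0\quad\text{on all elements with }h_T\ge H.\tag{3.1}$$
By (2.4), $H$ can be chosen to depend only on an upper bound for $\|u\|$.

Elements with $h_T\ge H$ are *coarse* and the others are *fine*. A face is coarse if both adjacent elements are. Let $Z$ be the union of the elements within distance $r$ of a fine element; these have diameter $\lesssim H$. Set $\sigma^h=\sigma^{\rm a}(u)$ on $Z$ and $\sigma^h=\partial W(\nabla u_h)$ on $\Omega\setminus Z$.

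Let $\psi_h\in{\rm P}_1(\mathcal T_h)^m$ solve the Neumann problem
$$\int_\Omega\nabla\psi_h:\nabla v_h=\int_\Omega\sigma^h:\nabla v_h\qquad\forall v_h\in{\rm P}_1(\mathcal T_h)^m .$$
With $\eta_f^2=h_f^d\,|[\![\nabla u_h]\!]_f|^2$, define $\eta^2=\eta_F^2+\eta_C^2+\eta_M^2$, where
$$\eta_F^2=\sum_{\ell\in\Lambda\cap Z}|\varphi(u;\ell)|^2,\qquad\eta_C^2=\sum_{f\text{ coarse}}\eta_f^2,\qquad\eta_M=\|\nabla\psi_h\|_{L^2(\Omega)}.\tag{3.2}$$
This takes $O(H^d\,\#\mathcal T_h)$ potential evaluations. The test functions are free on $\partial\Omega$, so $\eta_M$ detects the truncation error as well as the modeling error. The stress tensor correction of [19] is not needed.

Let $J(x)$ be the sum of $|[\![\nabla u_h]\!]_f|$ over the faces meeting $B(x,r)$. For $x\in\Omega\setminus Z$ these faces are coarse and $B(x,r)$ misses the core. By (2.7), $|\sigma^{\rm a}(u)-\sigma^h|\lesssim J$ and $|\varphi(u;\cdot)|\lesssim J$ there. Since $f+B_r$ has volume $\lesssim h_f^{d-1}$,
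$$\|\sigma^{\rm a}(u)-\sigma^h\|_{L^2(\Omega)}\lesssim\eta_C.\tag{3.3}$$

#### 3.1.2. Upper bound

Let $v\in\mathscr U$, let $v_h$ be its Scott–Zhang interpolant on $\mathcal T_h$, and put $z=v-v_h$. By [15],
$$h_T^{-1}\|z\|_{L^2(T)}+\|\nabla z\|_{L^2(T)}\lesssim\|\nabla v\|_{L^2(\text{patch of }T)} .$$
The stress and the forces vanish outside $\Omega$ and within distance $r$ of $\partial\Omega$. Hence (2.6) gives
$$\langle\delta\mathscr E(u),v\rangle=\sum_\ell\varphi(u;\ell)\cdot Qz(\ell)+\int_\Omega(\sigma^{\rm a}(u)-\sigma^h):\nabla v_h+\int_\Omega\nabla\psi_h:\nabla v_h .$$
The last two terms are $\lesssim(\eta_C+\eta_M)\|v\|$.

In the sum, $|Qz(\ell)|\lesssim\|z\|_{L^2(B(\ell,1))}$. So the sites in $Z$ contribute $\lesssim H\eta_F\|v\|$. The other sites contribute at most a constant times
$$\sum_{f\text{ coarse}}|[\![\nabla u_h]\!]_f|\;h_f^{(d-1)/2}\,\|z\|_{L^2(\Omega\cap(f+B_{r+1}))}.$$
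By (2.5), the last norm is bounded by $Ch_f^{1/2}$ times the norm of $\nabla v$ on boundedly many elements around $f$. These sets have bounded overlap, so the sum is $\lesssim\eta_C\|v\|$. Thus $\|\delta\mathscr E(u)\|_*\lesssim\eta$.

#### 3.1.3. Lower bound

**Lemma 3.1.** *There is $H_*$, depending only on the potentials and the shape regularity, with the following property. For each coarse face $f=T\cap T'$ there is a Lipschitz function $w_f$ with ${\rm supp}\,w_f+B_r\subset T\cup T'$ and*
$$\|\nabla w_f\|_{L^2}\lesssim\eta_f,\qquad\int\sigma^{\rm a}(u):\nabla w_f\gtrsim\eta_f^2.\tag{3.4}$$
*Consequently, for every equilibrium $\bar u$,*
$$\eta_f\lesssim\|\nabla(u-\bar u)\|_{L^2(T\cup T')}.\tag{3.5}$$

*Proof.* The constants in this proof do not depend on $H$. Let $x_f$ be the barycentre of $f$. Choose $c>0$ so that $B(x_f,2ch_f)$ lies in $T\cup T'$ and meets no other face. If $H_*$ is large, then $ch_f\ge r$. Take a bubble $\beta\ge0$ supported in $B(x_f,ch_f)$, with $|\nabla\beta|\lesssim h_f^{-1}$ and $\int_f\beta\gtrsim h_f^{d-1}$.

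Let $\mathsf F,\mathsf F'$ be the gradients of $u_h$ on $T,T'$. By continuity $\mathsf F-\mathsf F'=a\otimes\nu$, where $\nu$ is the outer unit normal of $T$. Put $w_f=h_f\beta a$, which satisfies the first bound in (3.4). Integration by parts, (2.3) and (3.1) give
$$\int\partial W(\nabla u_h):\nabla w_f=h_f\Big(\int_f\beta\Big)\big(\partial W(\mathsf F)-\partial W(\mathsf F')\big):(a\otimes\nu)\gtrsim h_f^d|a|^2 .$$
On ${\rm supp}\,w_f$, (2.7) shows that $\sigma^{\rm a}(u)-\partial W(\nabla u_h)$ is $O(|a|)$ within distance $r$ of $f$ and zero elsewhere. Replacing $\partial W(\nabla u_h)$ by $\sigma^{\rm a}(u)$ therefore changes the integral by $O(h_f^{d-1}|a|^2)$. This is absorbed if $H_*$ is large.

Finally, $\int\sigma^{\rm a}(\bar u):\nabla w_f=0$ by (2.6). So (3.4) and (2.8) give (3.5). ∎

Testing (2.6) with $w=\sum_fw_f$ gives $\eta_C\lesssim\|\delta\mathscr E(u)\|_*$.

Next, test $\delta\mathscr E(u)$ with the lattice function equal to $\varphi(u;\cdot)$ on $Z$ and zero elsewhere. Its norm is $\lesssim\eta_F$, so $\eta_F\lesssim\|\delta\mathscr E(u)\|_*$.

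Lastly, extend $\psi_h$ to a function $\psi$ on $\mathbb R^d$ with $\|\nabla\psi\|_{L^2}\lesssim\eta_M$. By scaling and convexity, the constant depends only on $c_1$. By (2.6) and (3.3),
$$\eta_M^2=\int_\Omega\sigma^h:\nabla\psi_h\le\langle\delta\mathscr E(u),Q\psi\rangle+C\eta_C\eta_M\lesssim\|\delta\mathscr E(u)\|_*\,\eta_M .$$
We have proved the following.

**Theorem 3.2.** *There are constants $C_{\rm eff}$ and $C_{\rm rel}$, depending only on the potentials, the shape regularity, $c_1$ and $H$, such that*
$$C_{\rm eff}^{-1}\,\eta\le\|\delta\mathscr E(I_{\rm a}u_h)\|_*\le C_{\rm rel}\,\eta .$$

### 3.2. Stability

Let $B_\varrho$ contain the core. Let $\mathsf P$ be the block-diagonal matrix with blocks
$$\mathsf P_\ell=\partial^2V_\ell(Du(\ell))-\partial^2V(0),\qquad \ell\in\Lambda\cap B_\varrho.$$
With $\mathsf d(k)a=((e^{ik\cdot\rho}-1)a)_{\rho\in\mathcal R}$, define
$$\hat{\mathsf G}(k)=\mathsf d\,\big(\mathsf d^*\partial^2V(0)\,\mathsf d\big)^{-1}\mathsf d^*,\qquad\mathsf G_{\ell\ell'}=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{ik\cdot(\ell-\ell')}\hat{\mathsf G}(k)\,dk$$
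for $\ell,\ell'\in\Lambda\cap B_\varrho$. By (2.1), $C_D=\sup_k\|\hat{\mathsf G}(k)\|$ is finite. The matrix $\mathsf G$ depends only on the perfect crystal and can be tabulated once. With $M_3$ the Lipschitz constant of $\partial^2V$, set
$$p_\varrho=C_DM_3\Big(\sum_{\rho\in\mathcal R}|\rho|^2\Big)^{1/2}\|\nabla u_h\|_{L^\infty(\mathbb R^d\setminus B_{\varrho-r})},$$
$$\gamma_\varrho=1+\min\{0,\lambda_{\min}(\mathsf G^{1/2}\mathsf P\mathsf G^{1/2})\}-p_\varrho .$$

**Theorem 3.3.** $\ \gamma_\varrho\le\gamma^{\rm a}(u)\le\gamma_\varrho+2p_\varrho$.

*Proof.* Regard $D$ as an operator $\mathscr U\to\ell^2$. By Plancherel's theorem, $DD^*$ is the Fourier multiplier $\hat{\mathsf G}$. So $\|Dv\|^2_{\ell^2}\le C_D\|v\|^2$. Moreover $\mathsf G=SS^*$, where $Sv$ is the restriction of $Dv$ to $B_\varrho$. We have
$$\langle\delta^2\mathscr E(u)v,v\rangle=\|v\|^2+(S^*\mathsf PSv,v)+\sum_{\ell\notin B_\varrho}\big(\partial^2V(Du(\ell))-\partial^2V(0)\big)[Dv(\ell),Dv(\ell)].$$
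The last sum has modulus at most $p_\varrho\|v\|^2$. The operator $S^*\mathsf PS$ has finite rank, so zero is an eigenvalue. Its nonzero eigenvalues are those of $\mathsf{PG}$, hence those of $\mathsf G^{1/2}\mathsf P\mathsf G^{1/2}$. ∎

### 3.3. Main results

**Theorem 3.4.** *Let $(\mathcal T_h,u_h)$ satisfy Assumption 2.1, and let $u=I_{\rm a}u_h$.*

*(i) Suppose that*
$$\gamma_\varrho>0\qquad\text{and}\qquad2MC_{\rm rel}\,\eta<\gamma_\varrho^2.\tag{3.6}$$
*Then there is exactly one equilibrium $\bar u$ within distance $2C_{\rm rel}\eta/\gamma_\varrho$ of $u$. It is strongly stable, the local bounds (3.5) hold, and*
$$\frac{\eta}{LC_{\rm eff}}\le\|u-\bar u\|\le\frac{2C_{\rm rel}\,\eta}{\gamma_\varrho},\qquad\frac{\gamma_\varrho\,\eta^2}{6L^2C_{\rm eff}^2}\le\mathscr E(u)-\mathscr E(\bar u)\le\frac{2LC_{\rm rel}^2\,\eta^2}{\gamma_\varrho^2}.\tag{3.7}$$

*(ii) Conversely, let $\bar u$ be any strongly stable equilibrium. Then*
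$$|\gamma_\varrho-\gamma^{\rm a}(\bar u)|\lesssim\|u-\bar u\|+\|\nabla\bar u\|_{L^\infty(\mathbb R^d\setminus B_{\varrho-C})}.\tag{3.8}$$
*There are $H$, $\varrho$ and $\varepsilon>0$, depending on the mesh only through its shape regularity and $c_1$, such that $\|u-\bar u\|\le\varepsilon$ implies (3.6). The equilibrium given by (i) is then $\bar u$.*

*Proof.* (i) The existence part is the usual inverse function argument [9, 19]. Assume $\eta>0$, since otherwise $\bar u=u$ by Theorem 3.2. Put $\gamma=\gamma_\varrho$ and $t=2C_{\rm rel}\eta/\gamma$, so that $Mt<\gamma$.

On the ball of radius $t$ about $u$, Theorem 3.3 gives $\gamma^{\rm a}\ge\gamma-Mt>0$. For $\|w\|=t$, Theorem 3.2 gives
$$\langle\delta\mathscr E(u+w),w\rangle\ge-C_{\rm rel}\eta t+\gamma t^2-\tfrac12Mt^3>0 .$$
So $\mathscr E$ is uniformly convex on the ball and its minimizer $\bar u$ is interior. For the lower bound,
$$\eta\le C_{\rm eff}\|\delta\mathscr E(u)-\delta\mathscr E(\bar u)\|_*\le LC_{\rm eff}\|u-\bar u\|.$$
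For $s\in[0,1]$ we have $\gamma^{\rm a}(\bar u+s(u-\bar u))\ge\gamma-M(1-s)t\ge s\gamma$. Taylor's formula at $\bar u$ then gives
$$\tfrac\gamma6\|u-\bar u\|^2\le\mathscr E(u)-\mathscr E(\bar u)\le\tfrac L2\|u-\bar u\|^2 .$$

(ii) By Theorem 3.3, the left side of (3.8) is at most $2p_\varrho+M\|u-\bar u\|$. Now use (2.4) and the bound $\|\nabla v\|_{L^\infty}\lesssim\|v\|$ on $\mathscr U$.

Choose $H$ for the bound $\|u\|\le\|\bar u\|+1$. Since $\nabla\bar u\to0$ at infinity, we can choose $\varrho$ and $\varepsilon\le1$ so that $\gamma_\varrho\ge\gamma^{\rm a}(\bar u)/2$. As $\eta\le LC_{\rm eff}\varepsilon$, (3.6) holds for small $\varepsilon$. The equilibrium of (i) is then within $O(\varepsilon)$ of $\bar u$. Since $\mathscr E$ is strictly convex near $\bar u$, the two coincide. ∎

## 4. Adaptive Algorithm and Convergence Analysis

Fix a strongly stable equilibrium $\bar u$. From now on, constants may also depend on $\bar u$, the coupling and the initial mesh. In § 4.3, § 4.4 and the conclusions of Theorem 4.3, they may depend on the marking parameter $\theta$ and the rate $s$.

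### 4.1. Adaptive mesh refinement algorithm

#### 4.1.1. Meshes

We treat the passage to the atomistic model as the last level of refinement. The triangulations $2^j\mathcal T_{\rm a}$, $j\ge0$, are nested. Their simplices have *level* $j$ and diameter $h_K=2^j$.

A set $\mathcal S$ of such simplices, thought of as the refined ones, is *closed* if with each $K$ it contains all simplices of the next larger size that touch $K$. The set $\mathcal S_\circ=\{K:K\subset B_{2h_K}\}$ is closed. We call $\mathcal S$ *admissible* if it is closed, contains $\mathcal S_\circ$, and $\mathcal S\setminus\mathcal S_\circ$ is finite. The union of two admissible sets is admissible. The atomistic and continuum *elements* of $\mathcal S$ are
$$\mathcal A=\mathcal S\cap\mathcal T_{\rm a},\qquad\mathcal C=\{K\notin\mathcal S:\ \text{the parent of $K$ is in }\mathcal S\}.$$

The elements tile $\mathbb R^d$. Touching elements differ by at most one level, because every simplex at least two levels above an element and touching it belongs to $\mathcal S$. Each $K\in\mathcal C$ has distance at least $2h_K$ from the origin. Let $\omega_K$ be the union of the elements reachable from $K$ in at most $n_0$ steps between touching elements, where $n_0\ge r$ is a large constant depending on $r$.

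Let $R=R(\mathcal S)$ be the least power of two, at least $2^{n_0+2}$, such that all simplices of $\mathcal S\setminus\mathcal S_\circ$ lie in $B_R$. Then $B_{2R}\setminus B_R$ is tiled by boundedly many elements of size $R/2$, the next dyadic ring by elements of size $R$, and so on.

The computational domain is $B_{2R}$, and $N(\mathcal S)$ is the number of elements in it. Let $\mathscr U_{\mathcal S}\subset\mathscr U$ consist of the continuous, elementwise affine functions that are constant outside $B_{2R}$. These spaces increase with $\mathcal S$, and refinement near the boundary enlarges the domain. Counting the leaves of the refinement forest gives $\#(\mathcal S\setminus\mathcal S_\circ)\le2N(\mathcal S)$.

These *dyadic* meshes have hanging nodes. When $\mathcal A$ covers a $2r$-neighbourhood of the core, § 3 applies to them unchanged. Take $\Omega=B_{4R}$, take the $(d-1)$-dimensional intersections of elements as faces, and use the interpolant $\Pi$ of Lemma B.1.

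#### 4.1.2. Assumptions on the coupling

**Assumption 4.1.** There are $\varrho_0,\delta,\alpha,L_1>0$, with $B_{\varrho_0}$ containing the $2r$-neighbourhood of the core, such that the following conditions hold uniformly. Here $\mathcal A\subset\mathcal A'$ cover $B_{\varrho_0}$, and each is either $\mathcal T_{\rm a}$ or the atomistic region of an admissible set.

- **(C)** For all $v,w\in\mathscr U$,
$$|\langle\mathscr F_{\mathcal A}(v)-\mathscr F_{\mathcal A'}(v),w\rangle|\lesssim\sum_{t\in\mathcal A'\setminus\mathcal A}g_t(v)\|\nabla w\|_{L^2(t^+)}.$$
- **(S)** On $\mathbb B=\{v:\|v-\bar u\|\le\delta\}$, the operator $\mathscr F_{\mathcal A}$ is $L_1$-Lipschitz and
$$\langle\mathscr F_{\mathcal A}(v)-\mathscr F_{\mathcal A}(w),v-w\rangle\ge\alpha\|v-w\|^2.$$

**Proposition 4.2.** *The couplings (2.9) and (2.10) satisfy (C), with or without stabilization. For every sufficiently large $\kappa$, their $\kappa$-stabilized versions satisfy Assumption 4.1.*

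*Proof.* For (2.10), condition (C) follows from (2.7). For the penalty it follows from the Cauchy–Schwarz inequality.

For GRAC, let $o_\ell$ be the oscillation of $\nabla v$ on $B(\ell,2)$. Outside the core, the first variation of the energy of site $\ell$ is
$$\sum_j\partial_jV(Dv(\ell))\cdot\tilde D_jw(\ell)+O(o_\ell|Dw(\ell)|).$$
On $\Lambda^{\rm a}\cup\Lambda^{\rm i}$ this holds because $\Delta_bv=O(o_\ell)$. On $\Lambda^{\rm c}$, replace $\nabla v$ by a constant. Then use that $\partial_{j+3}V=-\partial_jV$ at affine states, together with the identity
$$\tfrac16\sum_{t\ni\ell}\nabla w|_t\,a_j=\tfrac12\big(\tilde D_jw(\ell)-\tilde D_{j+3}w(\ell)\big).$$

The site energies and the coefficients $c_b,c_b'$ of $\mathcal A,\mathcal A'$ differ only within distance 2 of $\mathcal A'\setminus\mathcal A$. Up to the error terms at those sites, the difference in (C) equals
$$\sum_{b=\{\ell,\ell+a_j\}}(c_b-c_b')\big[\partial_jV(Dv(\ell))+\partial_{j+3}V(Dv(\ell+a_j))\big]\cdot\Delta_bw .$$
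The bracket is $O(o_\ell)$ by point symmetry. Since $r=4$, (C) follows.

For (S), let $\mathscr G=\mathscr F_{\mathcal A}-\delta\mathscr E$, without the penalty. Linearizing (C) at $v=0$ with $\mathcal A'=\mathcal T_{\rm a}$ gives
$$|\langle\delta\mathscr G(0)w,w\rangle|\le C\,g_{\mathcal A}(w)\|w\|.$$
The operator $\mathscr G$ is a sum of local terms that involve only strains outside $B_{\varrho_0-r}$. Hence $\|\delta\mathscr G(v)-\delta\mathscr G(0)\|\lesssim\|\nabla v\|_{L^\infty(\mathbb R^d\setminus B_{\varrho_0-r})}$. At $v\in\mathbb B$, the derivative of the stabilized operator, tested twice with $w$, is therefore at least
$$\Big(\gamma^{\rm a}(\bar u)-C\delta-C\|\nabla\bar u\|_{L^\infty(\mathbb R^d\setminus B_{\varrho_0-r})}\Big)\|w\|^2-Cg_{\mathcal A}(w)\|w\|+\kappa g_{\mathcal A}(w)^2 .$$
This is at least $\frac12\gamma^{\rm a}(\bar u)\|w\|^2$ if $\kappa\ge C^2/\gamma^{\rm a}(\bar u)$, $\delta$ is small and $\varrho_0$ is large. The Lipschitz bound follows from the bounds on $\partial^2V_\ell$. ∎

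#### 4.1.3. Local indicators and the algorithm

For $K\in\mathcal C$ define
$$\mu_K(v)^2=h_K\sum_{t\in\mathcal T_{\rm a},\,t\subset K}g_t(v)^2,\qquad\mu(\mathcal S,v)^2=\sum_{K\in\mathcal C}\mu_K(v)^2 .$$
For $v\in\mathscr U_{\mathcal S}$, $\mu_K(v)^2$ is a weighted sum of boundedly many squared gradient jumps. It vanishes unless $K\subset B_{4R}$. Only $O(h_K^{d-1})$ micro-simplices contribute, so
$$\mu_K(v)^2\lesssim\sum_fh_f^d\,|[\![\nabla v]\!]_f|^2\lesssim\|\nabla v\|^2_{L^2(\omega_K)},\qquad\mu(\mathcal S,v)\lesssim\|v\|,\tag{4.1}$$
where $f$ runs over the faces between elements of $\omega_K$. For $\mathcal S\subset\mathcal S'$, the definition gives
$$\mu(\mathcal S',v)^2\le\mu(\mathcal S,v)^2-\tfrac12\sum_{K\in\mathcal C\cap\mathcal S'}\mu_K(v)^2.\tag{4.2}$$

The *a/c solution* $u_{\mathcal S}\in\mathscr U_{\mathcal S}\cap\mathbb B$ is defined by $\langle\mathscr F_{\mathcal A}(u_{\mathcal S}),w\rangle=0$ for all $w\in\mathscr U_{\mathcal S}$. Write $\mu(\mathcal S)=\mu(\mathcal S,u_{\mathcal S})$.

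**Algorithm 1.** Choose an admissible $\mathcal S_0$ and $\theta\in(0,1]$. For $k=0,1,\dots$:

1. *Solve.* Compute $u_k=u_{\mathcal S_k}$.
2. *Estimate.* Compute the $\mu_K(u_k)$ and $\mu_k=\mu(\mathcal S_k)$. Stop if $\mu_k=0$.
3. *Mark.* Choose a smallest set $\mathcal M_k\subset\mathcal C_k$ with $\sum_{K\in\mathcal M_k}\mu_K(u_k)^2\ge\theta\mu_k^2$.
4. *Refine.* Let $\mathcal S_{k+1}$ be the smallest closed set containing $\mathcal S_k\cup\mathcal M_k$.

Put $N_k=N(\mathcal S_k)$. Our benchmark is
$$\epsilon_N=\inf\|\bar u-I_{\rm a}v_h\|.$$
The infimum is over all meshes with at most $N$ elements, dyadic or conforming with fixed shape constants, and all $v_h$ as in Assumption 2.1. The benchmark involves no coupling and therefore no modeling error.

**Theorem 4.3.** *Let Assumption 4.1 hold, and let the atomistic region of $\mathcal S_0$ cover a sufficiently large ball. Then Algorithm 1 is well defined and $\|\bar u-u_k\|\lesssim\mu_k$. Moreover, there is $\theta_*>0$ such that the following hold.*

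*(i) For every $\theta\in(0,1]$ there is $\lambda<1$ with $\mu_{k+j}\lesssim\lambda^j\mu_k$ for all $j,k\ge0$.*

*(ii) Let $\theta\le\theta_*$ and $s>0$. If $\epsilon_N=O(N^{-s})$, then $\mu_k=O(N_k^{-s})$.*

*(iii) If $\theta\le\theta_*$ and (2.2) holds, then $\mu_k=O(N_k^{-1/2-1/d})$.*

By Theorem 3.4(ii), all sufficiently late iterates pass the test (3.6). The proof of Theorem 4.3 takes the next three subsections.

### 4.2. Reliability and efficiency of the indicators

Define
$$\xi(\mathcal S)={\rm dist}(\bar u,\mathscr U_{\mathcal S})+g_{\mathcal A}(\bar u).$$
This quantity decreases as $\mathcal S$ grows, and it tends to zero as $\mathcal A$ exhausts $\mathcal T_{\rm a}$.

Identify $\mathscr U^*$ with $\mathscr U$, and let $P_{\mathcal S}$ be the orthogonal projection onto $\mathscr U_{\mathcal S}$. With $\tau=\alpha/L_1^2$, put
$$\Phi_{\mathcal S}(w)=P_{\mathcal S}\big(w-\tau\mathscr F_{\mathcal A}(w)\big).$$
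By (S), both ${\rm id}-\tau\mathscr F_{\mathcal A}$ and $\Phi_{\mathcal S}$ are $q$-Lipschitz on $\mathbb B$, with $q=(1-\alpha^2/L_1^2)^{1/2}<1$. By (C), $\|\mathscr F_{\mathcal A}(\bar u)\|\lesssim g_{\mathcal A}(\bar u)$, so $\|\Phi_{\mathcal S}(\bar u)-\bar u\|\lesssim\xi(\mathcal S)$.

If $\xi(\mathcal S_0)$ is small, $\Phi_{\mathcal S}$ therefore maps $\mathbb B$ into itself for every admissible $\mathcal S\supset\mathcal S_0$. Its fixed point is the unique a/c solution, and
$$\|\bar u-u_{\mathcal S}\|\lesssim\xi(\mathcal S).\tag{4.3}$$

**Lemma 4.4.** *For admissible $\mathcal S'\supset\mathcal S\supset\mathcal S_0$ there is $\mathcal N\subset\mathcal C$ with*
$$\#\mathcal N\lesssim1+\#(\mathcal S'\setminus\mathcal S),\qquad\|u_{\mathcal S'}-u_{\mathcal S}\|^2\lesssim\mu_{\mathcal N}^2:=\sum_{K\in\mathcal N}\mu_K(u_{\mathcal S})^2.\tag{4.4}$$
*Moreover, $\xi(\mathcal S)\lesssim\mu(\mathcal S)\lesssim\xi(\mathcal S)$.*

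*Proof.* Let $\mathcal N$ consist of the continuum elements $K\subset B_{4R}$ such that either $K\not\subset B_R$ or $\omega_K$ contains an element of $\mathcal C\cap\mathcal S'$. The bound on $\#\mathcal N$ follows from the grading.

Put $v=u_{\mathcal S}$, $w=u_{\mathcal S'}-v$ and $z=w-\Pi w$, with $\Pi$ from Lemma B.1. By (S) and the two discrete equations,
$$\alpha\|w\|^2\le-\langle\mathscr F_{\mathcal A'}(v),w\rangle=\langle\mathscr F_{\mathcal A}(v)-\mathscr F_{\mathcal A'}(v),w\rangle-\langle\mathscr F_{\mathcal A}(v),z\rangle .$$
Each $t\in\mathcal A'\setminus\mathcal A$ lies in an element of $\mathcal C\cap\mathcal S'$. So the first term is $\lesssim\mu_{\mathcal N}\|w\|$ by (C).

For the second term, write $\langle\delta\mathscr E(v),z\rangle=\sum_\ell\varphi(v;\ell)\cdot z(\ell)$. The function $z$ vanishes at the vertices of $\mathcal A$. At any other site, $|\varphi(v;\ell)|\lesssim g_t(v)$ for $t\ni\ell$, by Lemma 2.2. Using (C) with $\mathcal A'=\mathcal T_{\rm a}$ and an inverse inequality on micro-simplices, we get
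$$|\langle\mathscr F_{\mathcal A}(v),z\rangle|\lesssim\sum_{K\in\mathcal C}\sum_{t\subset K}g_t(v)\|z\|_{L^2(t^+)} .$$
Elements outside $\mathcal N$ contribute nothing, by Lemma B.1(c). If $g_t(v)\ne0$, then $t^+$ lies within distance $2r+2$ of the element boundaries. By (2.5) and Lemma B.1(a), the inner sum is at most $C\mu_K(v)$ times the norm of $\nabla w$ on boundedly many elements around $K$. This proves (4.4).

The same argument with $\bar u$ and $\mathcal T_{\rm a}$ in place of $u_{\mathcal S'}$ and $\mathcal A'$ gives $\|\bar u-v\|\lesssim\mu(\mathcal S)$. Also $g_{\mathcal A}(v)\le\mu(\mathcal S)$ and $|g_{\mathcal A}(\bar u)-g_{\mathcal A}(v)|\lesssim\|\bar u-v\|$. Hence $\xi(\mathcal S)\lesssim\mu(\mathcal S)$.

For the converse, fix $H$ so that (3.1) holds whenever $\|v\|\le\|\bar u\|+\delta$. Elements with $h_K\ge2^{n_0}H$ contribute $\lesssim\|\bar u-v\|^2$ to $\mu(\mathcal S)^2$, by (4.1) and (3.5). The others contribute at most $2^{n_0}Hg_{\mathcal A}(v)^2$. Both amounts are $\lesssim\xi(\mathcal S)^2$ by (4.3). ∎

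### 4.3. Linear convergence

We attach the index $k$ to all objects belonging to $\mathcal S_k$. By (4.1), (4.2) and the marking,
$$\mu_{k+1}\le\vartheta\mu_k+C\|u_{k+1}-u_k\|,\qquad\vartheta=(1-\theta/2)^{1/2}.\tag{4.5}$$
So it suffices to find, within a bounded number of steps, a long run on which $u_k$ hardly moves.

**Lemma 4.5.** *Let $p,l\ge1$ and $n\ge0$ be integers, and let $I\subset[n,\infty)$ be an interval of indices of length $p^2l$. Let $w\in\mathbb B$ and $\Delta=\max_{k\in I}\|u_k-w\|$. Then there are a subinterval $I''$ of length $l$ and $w'\in\mathbb B$ such that*
$$\max_{k\in I''}\|u_k-w'\|\le q\Delta+Cp^{-1/2}(\xi_n+\Delta).$$

*Proof.* Put $X=\xi_n+\Delta$ and $y_k=w-\tau\mathscr F_{\mathcal A_k}(w)$. By (4.3), $\|w-\bar u\|\lesssim X$. Hence $g_{\mathcal A_n}(w)\lesssim X$, and $\|y_k-\bar u\|\lesssim X$ for $k\in I$.

Divide $I$ into $p$ equal intervals $[a,a']$ with shared endpoints. The sets $\mathcal A_{a'}\setminus\mathcal A_a$ are disjoint from each other and from $\mathcal A_n$. So on one of the intervals, $I'=[a,a']$,
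$$\sum_{t\in\mathcal A_{a'}\setminus\mathcal A_a}g_t(w)^2\lesssim X^2/p .$$
By (C), $\|y_k-y_a\|\lesssim p^{-1/2}X$ for all $k\in I'$.

Now divide $I'$ into $p$ equal intervals $[b,b']$. The vectors $(P_{b'}-P_b)y_a$ are mutually orthogonal, and their squared norms sum to at most ${\rm dist}(y_a,\mathscr U_{\mathcal S_n})^2\lesssim X^2$. So on one of these intervals, $I''=[b,b']$, we have $\|(P_k-P_b)y_a\|\lesssim p^{-1/2}X$ for all $k\in I''$.

Therefore $\Phi_k(w)=P_ky_k$ is within $Cp^{-1/2}X$ of $P_by_a$ for all $k\in I''$. Take $w'=\Phi_b(w)\in\mathbb B$. The claim follows from
$$\|u_k-w'\|\le\|\Phi_k(u_k)-\Phi_k(w)\|+\|\Phi_k(w)-\Phi_b(w)\|.\qquad∎$$

*Proof of Theorem 4.3(i).* Let $p$ be so large that $q+Cp^{-1/2}\le q':=(1+q)/2$. Put $n_1=p^{2p+1}$, and fix $n$. If the algorithm stops by step $n+n_1$, it has reached $\xi=0$. Otherwise, start from $I=[n,n+n_1]$ and $w=\bar u$, so that $\Delta\lesssim\xi_n$, and apply Lemma 4.5 $p$ times.

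This yields an interval $[b,b+p]$ on which all $u_k$ lie within $C(q'^{\,p}+p^{-1/2})\xi_n$ of one point. By (4.5), Lemma 4.4 and the monotonicity of $\xi$,
$$\xi_{n+n_1}\le\xi_{b+p}\lesssim\mu_{b+p}\lesssim\big(\vartheta^p+q'^{\,p}+p^{-1/2}\big)\xi_n .$$
The constants do not depend on $p$ or $n$. For large $p$ we obtain $\xi_{n+n_1}\le\xi_n/2$ for all $n$. Since $\mu_k$ is comparable to $\xi_k$, (i) follows. ∎

### 4.4. Optimal rates

*Proof of Theorem 4.3(ii) and (iii).* Let $\mathcal S'\supset\mathcal S_k$ be admissible, and let $\mathcal N$ be as in Lemma 4.4. Elements outside $\mathcal N$ with nonzero indicator remain continuum elements of $\mathcal S'$. By (4.1) and (4.4),
$$\mu_k\le\mu_{\mathcal N}+\mu(\mathcal S')+C\|u_{\mathcal S'}-u_k\|\le\mu(\mathcal S')+C_1\mu_{\mathcal N},$$
with $C_1\ge1$ independent of $\theta$ and $s$. Put $\theta_*=(2C_1)^{-2}$. If $\mu(\mathcal S')\le\mu_k/2$, then $\mathcal N$ satisfies the marking criterion, and so $\#\mathcal M_k\le\#\mathcal N$.

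In case (iii), put $s=1/2+1/d$. In both cases Lemma B.3 provides, for every large $N$, an admissible $\mathcal S^*$ with $N(\mathcal S^*)\lesssim N$ and $\xi(\mathcal S^*)\lesssim N^{-s}$. Take $\mathcal S'=\mathcal S_k\cup\mathcal S^*$. Then $\mu(\mathcal S')\lesssim\xi(\mathcal S')\le\xi(\mathcal S^*)$. So $\mu(\mathcal S')\le\mu_k/2$ for some $N\lesssim\mu_k^{-1/s}$, and hence
$$\#\mathcal M_k\lesssim1+\#(\mathcal S^*\setminus\mathcal S_\circ)\lesssim\mu_k^{-1/s}.$$
By Lemma B.2 and part (i),
$$N_k\lesssim1+\sum_{j<k}\mu_j^{-1/s}\lesssim\mu_k^{-1/s}.\qquad∎$$

## 5. Conclusion

The a posteriori error bound for point defects can be made two-sided, with an existence test that misses no strongly stable equilibrium. Adapting the mesh, the model and the domain together attains the best P1 approximation rate.

The results have the following limits.

- Our estimator and algorithm differ from those of [19]. We do not prove that their algorithm is optimal.
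- Theorem 3.4 applies to unstabilized GRAC with no stability hypothesis on the scheme. Theorem 4.3 applies to it only under (S).
- The optimal rates require $\theta\le\theta_*$. This classical restriction was recently removed for the Poisson problem in [5], and we have not removed it here.
- We have not evaluated the constants numerically, and we do not treat interstitials or dislocations.

## Appendix A. Extension to the vacancies

Give each vacant site $\ell$ a nearest neighbour $\pi(\ell)$, in such a way that iterating $\pi$ leads to an occupied site. Before the normalization of § 2.1, set $V_\ell=|u(\pi(\ell))-u(\ell)|^2$ at vacant sites, and let the potentials of occupied sites ignore the vacant ones.

Take the differences $u(\pi(\ell))-u(\ell)$ as new variables. Then $\mathscr E$ is the physical energy plus a positive definite quadratic form in finitely many independent variables. So the equilibria of the two models correspond, and so does their strong stability.

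## Appendix B. Auxiliary results on dyadic meshes

**Lemma B.1.** *For admissible $\mathcal S$ there is a linear map $\Pi:\mathscr U\to\mathscr U_{\mathcal S}$, commuting with the addition of constants, with the following properties.*

*(a) For elements $K\subset B_{8R}$,*
$$h_K^{-1}\|w-\Pi w\|_{L^2(K)}+\|\nabla(w-\Pi w)\|_{L^2(K)}\lesssim\|\nabla w\|_{L^2(\omega_K)}.$$
*If $K\subset B_R$, the right side may be replaced by $\min_{\mathsf F}\|\nabla w-\mathsf F\|_{L^2(\omega_K)}$.*

*(b) $\Pi w=w$ at the vertices of $\mathcal A$.*

*(c) If $K\subset B_R$ and $w$ is affine on each element of $\omega_K$, then $\Pi w=w$ on $K+B_{r+1}$.*

*Proof.* Call a node *regular* if it is a vertex of every element containing it. Any other node is a vertex of an element $K$ of some level $j$ and the midpoint of an edge of level $j+1$. This edge belongs to the parent of $K$, which is in $\mathcal S$. So no element of level $\ge j+2$ touches the edge, and its endpoints are regular. A continuous elementwise affine function is thus freely determined by its values at the regular nodes.

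At a regular node $x$ in the interior of $B_{2R}$, pick an element containing $x$. Let $\Pi w(x)$ be the value at $x$ of the $L^2$ projection of $w$ onto the affine functions on that element, as in [15]. At all other regular nodes, let $\Pi w$ be the mean of $w$ over one fixed element of the ring $B_{4R}\setminus B_{2R}$.

For $n_0$ large and $K\subset B_{8R}$, we have $\|\Pi w\|_{L^2(K)}\lesssim\|w\|_{L^2(\omega_K)}$, and constants are reproduced. On elements touching $B_R$ only nodes of the first kind matter, so affine functions are reproduced too. The Poincaré and inverse inequalities give (a). On the same elements $\Pi$ reproduces functions that are elementwise affine nearby, which gives (c). Finally, all elements touching $\mathcal A$ are micro-simplices, which gives (b). ∎

The next proof adapts the charging argument of [1].

**Lemma B.2.** $\ N_k\lesssim1+\sum_{j<k}\#\mathcal M_j$.

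*Proof.* If $K$ belongs to the closed set generated by a simplex $T$, then $h_T\le h_K$ and ${\rm dist}(K,T)\le h_K$. If also $K\notin\mathcal S_\circ$, then ${\rm dist}(0,K)\ge2h_K$, and therefore
$$T\subset B_t\quad\Longrightarrow\quad K\subset B_{3t}.\tag{B.1}$$
Marked elements lie in $B_{4R_k}$. So $\mathcal S_{k+1}$ is admissible and $R_{k+1}\le16R_k$. Hence $\log R_k\lesssim1+k\le1+\sum_{j<k}\#\mathcal M_j$. Since $N_k\lesssim\#(\mathcal S_k\setminus\mathcal S_0)+\log R_k$, it remains to count the simplices $K\in\mathcal S_k\setminus\mathcal S_0$.

Let $T_1$ be a marked element that generates $K$. If the parent of $T_i$ is not in $\mathcal S_0$, let $T_{i+1}$ be an element, marked at an earlier step, that generates this parent. Then $h_{T_{i+1}}\le2h_{T_i}$, and all points of $T_{i+1}$ are within $6h_{T_i}$ of all points of $T_i$. Stop as soon as $\sum_ih_{T_i}\ge h_K$, or when the parent is in $\mathcal S_0$. The $T_i$ are distinct, have size at most $h_K$, and lie within distance $7h_K$ of $K$.

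If $\sum_ih_{T_i}\ge h_K$, let each $T_i$ pay $h_{T_i}/h_K$ to $K$, so that $K$ receives at least 1. A marked element pays boundedly many simplices on each level, with geometrically decreasing amounts. So the number of such $K$ is $\lesssim\sum_{j<k}\#\mathcal M_j$.

Otherwise $K$ is within $7h_K$ of a simplex of $\mathcal S_0$ of size at most $h_K$. Then $K\subset B_{Ch_K}$, and there are $O(\log R_k)$ such simplices. ∎

**Lemma B.3.** *(a) Let $(\mathcal T_h,v_h)$ be a competitor in $\epsilon_N$ with $\varepsilon:=\|\bar u-I_{\rm a}v_h\|\le\|\bar u\|$. Then there is an admissible $\mathcal S$ with $N(\mathcal S)\lesssim N$ and $\xi(\mathcal S)\lesssim\varepsilon$.*

*(b) If (2.2) holds, then for each large $\varrho$ there is an admissible $\mathcal S$ with $N(\mathcal S)\lesssim\varrho^d$ and $\xi(\mathcal S)\lesssim\varrho^{-d/2-1}$.*

The restriction on $\varepsilon$ is harmless, because $v_h=0$ is a competitor.

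*Proof.* By Lemma B.1 and the definition of $g_t$, every admissible set satisfies
$$\xi(\mathcal S)^2\lesssim\sum_{K\in\mathcal C,\,K\subset B_R}\min_{\mathsf F}\|\nabla\bar u-\mathsf F\|^2_{L^2(\omega_K)}+\|\nabla\bar u\|^2_{L^2(\mathbb R^d\setminus B_{2^{-n_0}R})}.\tag{B.2}$$

(a) *Construction.* Fix $H$ so that (3.1) holds whenever $\|I_{\rm a}v_h\|\le2\|\bar u\|$. The function
$$h(x)=\min_{T\in\mathcal T_h}\big(h_T+{\rm dist}(x,T)\big)$$
is 1-Lipschitz. It satisfies $h(0)=1$, $h\ge{\rm dist}(\cdot,\Omega)$, and $h\gtrsim h_T$ on $T$.

Choose a power of two $R'\ge2^{n_0+2}$ with $\Omega\subset B_{2^{-n_0}R'}$ and $R'\lesssim R_\Omega$. Let $A\ge3$ be a constant, fixed below. Let $\mathcal S$ be the closed set generated by $\mathcal S_\circ$ and all $K$ with
$$h_K\le R'\qquad\text{and}\qquad\min_Kh\le Ah_K .$$
By (B.1), $\mathcal S$ is admissible and $R\lesssim R'$. A simplex of size $R'$ at distance $2R'$ from the origin lies in $\mathcal S\setminus\mathcal S_\circ$, so $R\ge R'$.

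*Cardinality.* The inequality $\min_Kh\le Ah_K$ holds on $\mathcal S_\circ$ and passes to touching simplices of the next size. So it holds on all of $\mathcal S$, and $h\lesssim h_K$ on every element $K$. Hence $N(\mathcal S)\lesssim\int_{B_{2R}}h^{-d}$.

Let $p_\Omega$ be the gauge function of $\Omega$. The reflection $x'=x/p_\Omega(x)^2$ maps $B_{2R}\setminus\Omega$ injectively into $\Omega$, with Jacobian of modulus $\gtrsim1$. It satisfies $|x-x'|\lesssim{\rm dist}(x,\Omega)\le h(x)$, so $h(x')\lesssim h(x)$. Therefore
$$N(\mathcal S)\lesssim\int_\Omega h^{-d}\lesssim N .$$

*Error.* The last term of (B.2) and the terms with $h_K>R'$ involve only the exterior of $\Omega$. There $I_{\rm a}v_h=0$, so together they are $\lesssim\varepsilon^2$.

If $K\in\mathcal C$ and $h_K\le R'$, then $h>Ah_K$ on $K$. Let $B^K\supset\omega_K$ be a ball of radius $C_2h_K$ centred in $K$, and take $A=C_2+H+3$. Every $T\in\mathcal T_h$ meeting $B^K$ then has $h_T\ge Hh_K$. So there are boundedly many such $T$, all of them coarse, and
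$$\min_{\mathsf F}\|\nabla\bar u-\mathsf F\|^2_{L^2(\omega_K)}\lesssim\|\nabla(\bar u-I_{\rm a}v_h)\|^2_{L^2(\omega_K)}+h_K^d\sum_{f\cap B^K\ne\emptyset}|[\![\nabla v_h]\!]_f|^2 .$$
For a fixed face $f$, the elements $K$ concerned lie within distance $Ch_f$ of $f$, so their volumes sum to $O(h_f^d)$. Summing over $K$ and applying (3.5) to $v_h$ gives $\xi(\mathcal S)\lesssim\varepsilon$.

(b) Put $t_j=\varrho\,2^{2j/3}+2^j$. For each $j\ge0$, let $\mathcal S$ contain the simplices of level $j$ that meet $B_{t_j}$. This set contains $\mathcal S_\circ$, and it is closed because $t_j+2^j\le t_{j+1}$. It differs from $\mathcal S_\circ$ exactly on the levels with $2^j\le\varrho^3$. So $R$ is comparable to $\varrho^3$, and
$$N(\mathcal S)\lesssim\sum_{2^j\le R}(t_j/2^j)^d\lesssim\varrho^d .$$

Continuum elements of level $j$ lie outside $B_{t_j}$. For large $\varrho$, it follows that $\omega_K$ has distance $\gtrsim t_j\ge h_K$ from the origin whenever $K\in\mathcal C$ has level $j$. By (2.2), the term of $K$ in (B.2) is then $\lesssim h_K^2\int_K|x|^{-2d-2}dx$. Hence
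$$\xi(\mathcal S)^2\lesssim\sum_{j\ge0}4^jt_j^{-d-2}+R^{-d}\lesssim\varrho^{-d-2}.\qquad∎$$
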